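# Elastic and inelastic reflection of giant magnons from non-maximal giant gravitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when giant magnons reflect elastically from non-maximal giant gravitons. If the brane is held at rest, the strings on $\mathbb R\times S^4$ that end on it are exactly the Bäcklund transforms of strings pinned to a point. This gives the reflection of any number of dyonic magnons, and the radius dependence of their scattering phase in closed form. A BPS giant rotates, however, and we show that the rotation destroys integrability. Every Mikhailov giant except the maximal one has a non-zero tree-level production amplitude. A giant magnon reflecting from a nearly maximal $Y=0$ giant radiates, and we find the spectrum explicitly.

## 1 Introduction

At large 't Hooft coupling the excitations of a long string in $AdS_5\times S^5$ include the giant magnons [1], which are solitons of the classical sigma model. Such a string may end on a giant graviton [2]. In complex coordinates $W,Y,Z$ on $S^5$, a half-BPS giant of radius $\rho$ has world volume

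$$Y=ae^{it},\qquad |W|^2+|Z|^2=\rho^2,\qquad a^2+\rho^2=1. \tag{1.1}$$

The maximal giant, $a=0$, gives an integrable boundary [3,4].

For non-maximal giants the literature points both ways. Berenstein, Correa and Vázquez found numerical evidence for integrability at weak coupling [5]. The construction of conserved charges by Mann and Vázquez fails for these branes [3], and de Mello Koch and collaborators argued against integrability from the inelastic scattering of boundary magnons [6].

At strong coupling, Ciavarella [7] used the method of images to construct the elastic reflection of one giant magnon on $\mathbb R\times S^2$ from a non-maximal $Y=0$ giant. Carelse, Tribelhorn and Zoubos [8] recently confirmed that this boundary condition reduces to an integrable sine-Gordon boundary of Ghoshal–Zamolodchikov type [9]. They regard the $Y=0$ case as integrable and the $Z=0$ case as open. For spheres of higher dimension, the Lax analyses of [10] treat boundaries of maximal radius.

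Both [7] and [8] hold the transverse position of the brane fixed. They therefore describe the *static* brane $Y=a$ rather than the rotating brane (1.1). We treat both, with the following results.

1. On $\mathbb R\times S^4$ the static brane is Lax integrable. We construct the reflection of $N$ ordinary or dyonic magnons, and obtain the full dependence of the phase on $\rho$. Even for one magnon this contains two terms missing from [7].
2. A static brane in a sphere conserves the first higher charge if and only if it is totally geodesic or a round hypersphere. So the first result does not extend from $S^4$ to $S^5$.
3. Among all the BPS giants of Mikhailov [11], only the maximal one is free of tree-level particle production. In particular (1.1) is not integrable for any $0<\rho<1$.
4. At first order in $a$, the reflection of a giant magnon from (1.1) can be solved exactly, and it produces radiation.

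Section 2 reviews the dressing method. Section 3 constructs the open strings ending on a static sphere. Section 4 treats scattering, first from static and then from rotating branes, and section 5 is a discussion. Throughout, the string is classical and bosonic, and the branes carry no world volume flux.

## 2 The sigma model and its solitons

In static conformal gauge a string on $\mathbb R\times S^m$ is a unit vector $X(t,x)\in\mathbb R^{m+1}$. With $\partial_\pm=\partial_t\pm\partial_x$ it obeys

$$\partial_+\partial_-X+hX=0,\qquad h=\partial_+X\cdot\partial_-X,\qquad(\partial_\pm X)^2=1. \tag{2.1}$$

Dot products are bilinear, and $u\wedge w=uw^T-wu^T$. The equation of motion is the compatibility condition of

$$\partial_\pm\Psi=\frac{2\,\partial_\pm X\wedge X}{1\pm\lambda}\,\Psi. \tag{2.2}$$

The vacuum is $X=e^{t\Lambda}\mathbf e_1$, where $\Lambda=\mathbf e_2\wedge\mathbf e_1$. We put $v=(\mathbf e_1-i\mathbf e_2)/\sqrt2$, so that $\Lambda v=iv$, and we call a vector transverse if it is orthogonal to $\mathbf e_1$ and $\mathbf e_2$. For the vacuum, (2.2) is solved by

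$$\Psi_0=e^{(t+kx-\omega t)\Lambda},\qquad \omega=\frac{\lambda^2+1}{\lambda^2-1},\qquad k=\frac{2\lambda}{\lambda^2-1}. \tag{2.3}$$

We use the dressing method [12] in the following form; see [13,14] for its application to spheres. Let $G_0=1-2\mathbf e_1\mathbf e_1^T$. The *data* are finitely many pairs $(\lambda_r,c_r)$, where the $\lambda_r$ are distinct and non-real and the $c_r$ are null vectors defined up to scale. The set must be closed under $(\lambda,c)\to(\bar\lambda,\bar c)$ and $(\lambda,c)\to(1/\lambda,G_0c)$. With $F_r=\Psi_0(\lambda_r)c_r$, there is a matrix

$$\chi(\lambda)=1+\sum_r\frac{U_rF_r^T}{\lambda-\lambda_r},\qquad \chi\chi^T=1,\qquad \lim_{\lambda\to\lambda_r}\chi(\lambda)F_r=0. \tag{2.4}$$

Then $\Psi=\chi\Psi_0$ solves (2.2) for a smooth solution $X$ of (2.1), which is fixed up to sign by $1-2XX^T=\Psi(0)G_0$.

The matrix $\chi$ is a product of elementary factors, one for each conjugate pair of poles. The factor for $(\xi,F)$ multiplies $F$ by $(\lambda-\xi)/(\lambda-\bar\xi)$, multiplies $\bar F$ by the inverse, and fixes vectors orthogonal to both. Each $F_r$ is first acted on by the earlier factors, evaluated at $\lambda_r$. If $\chi_1$ and $\chi_2$ both satisfy (2.4), then $\chi_1\chi_2^T$ has no poles and so equals $1$. Hence $\chi$ is unique, and the order of the factors is immaterial.

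A single magnon is generated by a pair $(\xi,c)$ with $\xi=|\xi|e^{ip/2}$ and $c=\alpha v+\beta\bar v+\Omega$, where $\Omega$ is transverse. It has

$$F=e^{t\Lambda}\left(\alpha e^{i(kx-\omega t)}v+\beta e^{-i(kx-\omega t)}\bar v+\Omega\right). \tag{2.5}$$

An ordinary giant magnon has $|\xi|=1$, with $\alpha,\beta$ real and $\Omega$ imaginary. A dyonic magnon [15] has $|\xi|\ne1$ and $\beta=0$. Its energy $E=\Delta-J$, and the charge $Q$ that generates $\Omega\to e^{i\psi}\Omega$, are

$$E=2g\,\mathrm{Im}(\xi-1/\xi),\qquad Q=2g\,\mathrm{Im}(\xi+1/\xi). \tag{2.6}$$

Here $(4\pi g)^2$ is the 't Hooft coupling. Magnons with $0<p<\pi$ move to the right.

## 3 Open string on $\mathbb R\times S^m$

Let $\mathbf e$ be a transverse unit vector. Write $a=\cos\theta$, $\rho=\sin\theta$ and $\zeta=e^{i\theta}$, with $0<\theta<\pi/2$. A string on $x\geq0$ ends on the static hypersphere of radius $\rho$ centred on $\mathbf e$ if

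$$\mathbf e\cdot X=a,\qquad X'\in\mathrm{span}(\mathbf e,X)\qquad\text{at }x=0. \tag{3.1}$$

For $m=2$ this is the problem studied in [7]. For $m=4$ it describes all strings with $\mathrm{Im}\,Y=0$ that end on the static brane $Y=a$.

### 3.1 Bäcklund transformation and reflection matrix

Call a string $X^0$ *pinned* if $X^0(t,0)=\mathbf e$. We claim that **the solutions of (3.1) are exactly the Bäcklund transforms, with parameter $\zeta$, of the pinned strings.** The transformation is Pohlmeyer's [16]. Its use to relate Dirichlet and more general boundaries is known in sine-Gordon theory [17].

For any string $X^0$, look for a solution of (2.2) at $\lambda=\zeta$ of the form $F=e^\gamma(X^0+in)$. Here $\gamma$ is real and $n$ is a real unit vector orthogonal to $X^0$. We have $2/(1\pm\zeta)=1+ib_\pm$, with $b_+=-\tan\frac\theta2$ and $b_-=\cot\frac\theta2$. The real and imaginary parts of (2.2) then give

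$$\partial_\pm\gamma=b_\pm\,n\cdot\partial_\pm X^0,\qquad \partial_\pm n=b_\pm(\partial_\pm X^0)_\perp-(n\cdot\partial_\pm X^0)X^0, \tag{3.2}$$

where $\perp$ denotes the part orthogonal to $X^0$ and $n$. Thus $n$ may be chosen freely at one point, and is then determined everywhere.

At $\lambda=0$ the elementary factor for $(\zeta,F)$ is a rotation by $-2\theta$ in the plane of $X^0$ and $n$. The new string is therefore $X=aX^0-\rho n$. Since $a-\rho b_\pm=\pm1$, equation (3.2) gives

$$X\cdot X^0=a,\qquad X'_\perp=\dot X^0_\perp,\qquad \dot X_\perp=X^{0\prime}_\perp. \tag{3.3}$$

Conversely (3.3) implies the equation for $n$, whose components in the plane are fixed by $n\cdot X^0=0$ and $n^2=1$. Note that (3.3) is symmetric in $X$ and $X^0$.

If $X^0$ is pinned, then (3.3) at $x=0$ reads $X\cdot\mathbf e=a$ and $X'_\perp=0$. This is (3.1).

Now let $X$ be any solution of (3.1), and put $n=(aX-\mathbf e)/\rho$ at $x=0$. There $X'_\perp=0$ and $n\cdot\dot X=0$, so the time component of (3.2), written for $X$, becomes

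$$\dot n=\tfrac12(b_++b_-)\dot X=\frac a\rho\dot X .$$

Our $n$ satisfies this, and so extends to a solution of (3.2) in the bulk. The transform $aX-\rho n$ is pinned. By the symmetry of (3.3), $X$ is in turn its transform, which proves the claim.

The boundary also has a reflection matrix. Let $V(\lambda)=2(\dot X-\lambda X')\wedge X/(1-\lambda^2)$ be the time component of (2.2), and define

$$K(\lambda)=1-\frac{2qq^T}{q\cdot q},\qquad q=(\lambda^2+1)\mathbf e-2aX. \tag{3.4}$$

At the boundary $q\cdot q$ is constant, $X\cdot q=a(\lambda^2-1)$ and $\dot X\cdot q=0$. The part of $V$ that is even in $\lambda$ therefore maps $q$ to $-2a\dot X=\dot q$. By (3.1) the odd part is proportional to $q\wedge X$, which anticommutes with $K$. Hence

$$\dot K=V(-\lambda)K-KV(\lambda)\qquad\text{at }x=0. \tag{3.5}$$

Suppose that both ends of a finite string lie on hyperspheres, and let $T(\lambda)$ be the transport matrix of (2.2) from one end to the other. By (3.5), $\mathrm{tr}\,[K_0^{-1}T(-\lambda)^{-1}K_LT(\lambda)]$ is conserved for all $\lambda$. The matrix (3.4) is the spherical counterpart of the one found by Linardopoulos and Zarembo for the inclined D5-brane in $AdS_5$ [18].

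### 3.2 Method of images

We first build pinned strings. Let $P=1-2\mathbf e\mathbf e^T$. Take the data generated by a static magnon, $N$ right-moving magnons and their images:

$$(i,\ \mathbf e_1-i\mathbf e),\qquad(\xi_j,c_j),\qquad(-\xi_j,Pc_j),\qquad j=1,\dots,N. \tag{3.6}$$

These data are invariant under $(\lambda,c)\to(-\lambda,Pc)$. Uniqueness of (2.4) gives $\chi(t,-x;-\lambda)=P\chi(t,x;\lambda)P$. So $X^0X^{0T}$ commutes with $P$ at $x=0$, and $X^0(t,0)$ is either $\pm\mathbf e$ or orthogonal to $\mathbf e$.

Which alternative holds cannot change under a continuous deformation of the $c_j$. Deforming every $c_j$ to $v$ leaves a single static magnon polarised along $\mathbf e$, and this is nowhere orthogonal to $\mathbf e$. With the right choice of sign, $X^0$ is therefore pinned.

Next add the pairs $(\zeta,\bar v)$ and $(\bar\zeta,v)$, assuming that no $\xi_j$ equals $\zeta$. If their factor is applied last, it is a Bäcklund transformation of $X^0$, so the resulting string satisfies (3.1).

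If it is applied first, it is the constant matrix $e^{-\theta\Lambda}D(\lambda)$. Here $D$ fixes transverse vectors and

$$Dv=\sigma v,\qquad D\bar v=\sigma^{-1}\bar v,\qquad \sigma(\lambda)=\frac{\zeta\lambda-1}{\lambda-\zeta}. \tag{3.7}$$

The full dressing matrix is then $e^{-\theta\Lambda}\chi_D(\lambda)D(\lambda)$, where $\chi_D$ belongs to the data $(\lambda_r,D(\lambda_r)c_r)$. Since $D(0)=e^{-\theta\Lambda}$, the string is that of $\chi_D$ rotated by $e^{-\theta\Lambda}$. This rotation preserves (3.1).

We conclude that **for any $N$ and any choice of ordinary or dyonic magnons, the $(2N+1)$-magnon solution obtained from (3.6) by the replacement**

$$c_r\to D(\lambda_r)c_r \tag{3.8}$$

**ends on the hypersphere of radius $\rho$.** The solution of [7] is the case $N=1$, $m=2$. For $N=0$ we find the boundary magnon

$$X=\tanh(x+x_0)\,e^{t\Lambda}\mathbf e_2+\mathrm{sech}(x+x_0)\,\mathbf e,\qquad \tanh x_0=\rho .$$

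The excluded value $\xi=\zeta$ is the critical momentum $\sin\frac p2=\rho$ noticed in [7]. If $\bar v$ is replaced by the vector of an ordinary magnon, the extra factor is still a Bäcklund transformation, but it now adds a magnon with no image. The brane emits a magnon of critical momentum, and in the time-reversed solution it absorbs one.

## 4 Scattering and phase shifts

### 4.1 Static non-maximal giants

Take the magnons to have distinct speeds, and follow one of them, or its image, as $t\to\pm\infty$. By (2.5), the direction of every other $F_r$ tends to $v$, to $\bar v$ or to a constant transverse vector. These limits are unaffected by $D$.

Apply the factors of the chosen magnon last. The product of the other factors tends to a constant matrix that is diagonal on $v,\bar v$ and preserves the transverse space. This matrix is independent of $\theta$ and commutes with $D$. The string therefore tends to a single magnon with unchanged pole, and between magnons it tends to the vacuum. So the reflection is elastic, and $\rho$ affects each magnon only through its own factor $\sigma$.

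Write $\sigma=e^{i(\omega\tau-\psi)}$ with $\tau,\psi$ real. By (2.5), this factor delays the magnon by $\tau$ and rotates $\Omega$ by $e^{i\psi}$. The outgoing magnon has pole $\xi$ and the incoming one has pole $-\xi$, with the same $\omega$. Relative to the pinned string, each magnon thus acquires a delay $\Delta T$ and a rotation $\Delta\psi$ given by

$$e^{i(\omega\Delta T-\Delta\psi)}=\mathcal R(\xi)\equiv\frac{\sigma(\xi)}{\sigma(-\xi)}=\frac{1+i\rho k}{1-i\rho k}. \tag{4.1}$$

The scattering of the pinned string is just the bulk scattering of the magnons in (3.6). For one magnon on $S^2$ it is the maximal $Z=0$ problem of [4].

For an ordinary magnon put $s=\sin\frac p2$. Then $k=-i/s$ and $i\omega=\cot\frac p2$, so

$$\Delta T=\tan\frac p2\,\ln\left|\frac{s+\rho}{s-\rho}\right| ,$$

in agreement with [7].

The semi-classical phase [19] obeys $\partial\delta/\partial E=\Delta T$ and $\partial\delta/\partial Q=-\Delta\psi$. With $z=\xi+1/\xi$, equation (2.6) gives $dE=2g\,\mathrm{Im}(\omega\,dz)$ and $dQ=2g\,\mathrm{Im}\,dz$. The phase relative to the pinned string therefore satisfies

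$$d\,\Delta\delta=-2g\,\mathrm{Re}\,(\ln\mathcal R\;dz).$$

Using $z\mp2a=(\xi\mp\zeta)(\xi\mp\bar\zeta)/\xi$, this integrates to

$$\Delta\delta=-2g\,\mathrm{Re}\left[(z-2a)\ln\frac{\xi-\bar\zeta}{\xi-\zeta}+(z+2a)\ln\frac{\xi+\zeta}{\xi+\bar\zeta}+4i\rho\ln\xi\right]. \tag{4.2}$$

Changing the branch of either of the first two logarithms shifts $\Delta\delta$ by a multiple of $2\pi Q$. For $N$ magnons the contributions (4.2) add. For an ordinary magnon,

$$\Delta\delta=-4g\cos\frac p2\,\ln\left|\frac{s+\rho}{s-\rho}\right|+4ga\ln\left|\frac{\sin(\frac p2+\theta)}{\sin(\frac p2-\theta)}\right|+4g\rho\,p. \tag{4.3}$$

Only the first of these terms appears in the $\rho$ dependence given in [7]. The other two are needed for the derivative to reproduce $\Delta T$, and the second also cancels the divergence at the critical momentum.

### 4.2 Other static branes

Let $T_\pm=(\partial_\pm^2X)^2$. Equation (2.1) gives $\partial_\mp T_\pm=2\partial_\pm h$, and hence

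$$\partial_t(T_++T_--4h)=\partial_x(T_+-T_-),\qquad T_+-T_-=16\,\ddot X\cdot\dot X'.$$

The first higher charge, which on $S^2$ is proportional to the sine-Gordon energy, thus obeys

$$H=\frac1{16}\int_0^\infty(T_++T_--4h+2)\,dx,\qquad \dot H=-\ddot X\cdot\dot X'\big|_{x=0}. \tag{4.4}$$

Following [9], we say that a brane conserves $H$ if this flux is the time derivative of a function $\Sigma$ of $X$ and finitely many of its derivatives at $x=0$. We claim that **a connected static brane $B\subset S^m$ conserves $H$ if and only if it is totally geodesic or part of a round hypersphere.**

At the boundary $u=\dot X$ is tangent to $B$, $w=X'$ is normal, and $u^2+w^2=1$. Any such boundary data occur in a local solution, since (2.1) can be evolved in $x$. Let $\mathrm{II}$ be the second fundamental form of $B$ in $S^m$, and let $\nabla$ be the covariant time derivative in the tangent and normal bundles. The Gauss and Weingarten formulae give

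$$\ddot X\cdot\dot X'=\mathrm{II}(u,u)\cdot\nabla w-w\cdot\mathrm{II}(u,\nabla u). \tag{4.5}$$

This vanishes when $B$ is totally geodesic.

Suppose that $\Sigma$ exists. It can depend only on $(X,u,w)$, since otherwise $\dot\Sigma$ would contain higher derivatives, which can be chosen freely. At each point of $B$, the one-form

$$\vartheta=\mathrm{II}(u,u)\cdot dw-w\cdot\mathrm{II}(u,du)$$

must then be exact on the sphere $u^2+w^2=1$. So $d\vartheta=3\,\mathrm{II}(u,du)\wedge dw$ vanishes there, the normal indices being contracted. We test this on the tangent vector $\delta_1=(u,-u^2w/w^2)$ and a second vector $\delta_2$.

If the codimension is at least two, take $\delta_2=(0,w_1)$ with $w_1\perp w$. This gives $\mathrm{II}(u,u)\cdot w_1=0$. The direction of $w$ is arbitrary, so $\mathrm{II}=0$.

If the codimension is one, treat $w$ and $\mathrm{II}$ as scalars and take $\delta_2=(u_1,0)$ with $u_1\perp u$. This gives $\mathrm{II}(u,u_1)=0$, so $\mathrm{II}(u,u)=\kappa(X)u^2$. Then $\vartheta=\kappa\,dw$ and $\Sigma=\kappa w+\Sigma_0(X)$. Comparing $\dot\Sigma$ with (4.5) leaves $w\dot\kappa+\dot\Sigma_0=0$ for both signs of $w$. Hence $\kappa$ is constant, and $B$ lies in a round hypersphere. Conversely, a round hypersphere admits $\Sigma=\kappa w$. This proves the claim.

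The static non-maximal $S^3$ has codimension two in $S^5$ and is not totally geodesic. It therefore violates $H$ once $\mathrm{Im}\,Y$ is allowed to fluctuate.

### 4.3 Rotating giants and particle production

We now turn to the BPS branes. A Mikhailov giant [11] sits at the centre of $AdS_5$ and has world volume

$$f(e^{-it}Z_1,e^{-it}Z_2,e^{-it}Z_3)=0,\qquad \sum_i|Z_i|^2=1,$$

where $f$ is holomorphic. We take the surface $f=0$ to meet $S^5$ transversally in a connected three-manifold. Through each point of the brane there passes a null geodesic $Z_i\propto e^{it}$ that stays in the brane. For the giants (1.1) these geodesics were used in [5].

By a unitary transformation we may put the chosen point at $(1,0,0)$ and write the surface as

$$Z_2=-\kappa(Z_1-1)+\tfrac12\mu Z_3^2+\dots,\qquad\kappa\geq0. \tag{4.6}$$

The omitted terms are of order $(Z_1-1)^2$, $(Z_1-1)Z_3$ and $Z_3^3$. The giant (1.1) becomes $aZ_1+\rho Z_2=a$, so it has $\kappa=a/\rho$ and $\mu=0$.

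A moving brane exchanges energy with the string. In static conformal gauge the boundary is therefore a curve $x=x_B(t)$, and the Neumann conditions involve $\partial_x+\dot x_B\partial_t$. We send in a small wave polarised along the brane, and expand to second order:

$$Z_1=e^{it}\left[1+\epsilon^2\left(i\Phi-\tfrac12|w|^2\right)\right],\qquad Z_2=\epsilon^2U,\qquad Z_3=\epsilon w,\qquad x_B=\epsilon^2x_2(t).$$

Both $w$ and $U$ obey the Klein–Gordon equation of unit mass. The Virasoro constraints give

$$\dot\Phi=\tfrac12\left(|w|^2-|\dot w|^2-|w'|^2\right),\qquad\Phi'=-\mathrm{Re}(\dot{\bar w}\,w'). \tag{4.7}$$

These two equations are compatible, and they imply the equation of motion of $Z_1$ at this order.

There are four Neumann conditions. The two along $Z_3$ give $w'(t,0)=0$. The one along $e^{it}(i,-i\kappa,0)$ gives $\dot x_2=\kappa\,\mathrm{Im}(e^{-it}U')$, which only determines the position of the boundary. The fourth may be taken along the trajectory of the end point, and it follows from the Virasoro constraints. The Dirichlet condition (4.6) becomes

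$$U(t,0)=\kappa\,e^{it}\left(\tfrac12|w|^2-i\Phi\right)+\tfrac12\mu\,e^{-it}w^2. \tag{4.8}$$

All the conditions are now accounted for, and $U$ is the outgoing solution with boundary value (4.8).

Take two waves, $w=\sum_{j=1,2}A_je^{-i\nu_jt}\cos k_jx$ with $\nu_j^2=1+k_j^2$. Integrating (4.7) at $x=0$, we find that $U(t,0)$ contains

$$\frac\kappa2\,\frac{(1+\nu_1)(1-\nu_2)}{\nu_1-\nu_2}\,A_1\bar A_2\,e^{-i(\nu_1-\nu_2-1)t}+\mu\,A_1A_2\,e^{-i(\nu_1+\nu_2+1)t}. \tag{4.9}$$

The terms in $|A_j|^2$ only make the end point drift along the brane.

For $\nu_1>1$ and $\nu_2<-1$, the first term of (4.9) has frequency above the mass gap, so it propagates into the bulk. The same holds for the second term when $\nu_1,\nu_2>1$. These are on-shell tree amplitudes for two excitations to reflect as one. They vanish identically only if $\kappa=\mu=0$.

Such a process excludes higher conserved charges. On well separated small waves, a higher charge is a sum of one-particle values that are non-linear in the frequency. For example, $H$ has one-particle value proportional to $|\nu|(\nu^2-1)$. Conservation in the first process would require

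$$q_1(\nu_1)+q_2(\nu_2)=q_3(\nu_1-\nu_2-1)$$

on an open set. Differentiating in $\nu_1$ and $\nu_2$ gives $q_3''=0$, so all three functions are linear. The second process works in the same way.

Finally, suppose that $\kappa$ and $\mu$ vanish on an open piece of the giant. The condition $\kappa=0$ says that $\sum_iZ_i\partial_if=0$. This holomorphic function then vanishes on a real hypersurface of the complex surface, and hence on the surface itself. The surface is therefore a cone over a curve in $\mathbb{CP}^2$. The condition $\mu=0$ says that every point of this curve is an inflection point, so the curve is a line and the giant is a great $S^3$.

We have shown that **every Mikhailov giant other than the maximal one has tree-level particle production, and is not integrable.** For (1.1) the amplitude is proportional to $a/\rho$. The labels $Y=0$ and $Z=0$ only describe the orientation of the vacuum relative to this brane. A local conservation law would hold in every vacuum, so the conclusion covers both cases.

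### 4.4 Radiation from a giant magnon

We now reflect a full giant magnon from the rotating brane (1.1), working to first order in $a$.

At $a=0$, take a magnon of momentum $0<p<\pi$ polarised along the brane. The string $X$ lies on the $S^2$ with coordinates $(Z,\mathrm{Re}\,W)$ and satisfies $X'(t,0)=0$. Its data are $(\pm\xi,c)$. It corresponds to the sine-Gordon two-kink solution [4,7]

$$h=\cos\varphi,\qquad\tan\frac\varphi4=\cos\frac p2\;\frac{\sinh(x/s)}{\cosh\eta t},\qquad\eta=\cot\frac p2 .$$

Put $Y=ay$. The other fields and the position of the boundary change only at order $a^2$, so we must solve

$$\ddot y-y''+hy=0,\qquad y(t,0)=e^{it}. \tag{4.10}$$

**Mode functions.** If a vector $q$ solves (2.2), then

$$\partial_+(X\cdot q)=\frac{\lambda-1}{\lambda+1}\,\partial_+X\cdot q,\qquad\partial_-(\partial_+X\cdot q)=\frac{1+\lambda}{1-\lambda}\,h\,X\cdot q .$$

So $X\cdot q$ solves the wave equation in (4.10). We take $q\propto\Psi(\lambda)v$ and write $y_\nu=X\cdot q$, where $\nu=\omega(\lambda)$. The branch of $k=\sqrt{\nu^2-1}$ is the one analytic in the upper half plane with $k\sim\nu$. Then $y_\nu$ is $e^{i(kx-\nu t)}$ times a bounded function of $(t,x)$.

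We need $y_\nu$ at $x=0$. There the end point has unit speed and $|X''|=|\varphi'|/2$. Writing $S=\mathrm{sech}\,\eta t$ and $T=\tanh\eta t$, we have $\ddot X=-X+2\eta S\,n$, where $n$ is the unit normal to its path. In the frame $(X,\dot X,n)$, equation (2.2) becomes

$$\dot q_1=\nu q_2,\qquad\dot q_2=-\nu q_1+2\eta Sq_3,\qquad\dot q_3=-2\eta Sq_2 .$$

The solution that behaves as $e^{-i\nu t}$ at early times is

$$q_1=e^{-i\nu t}(\nu^2-\eta^2-2i\nu\eta T),\qquad q_2=-iq_1-2i\eta^2S^2e^{-i\nu t},\qquad q_3=-2\eta S(\nu-i\eta T)e^{-i\nu t}.$$

We normalise $y_\nu(t,0)=q_1$, so that

$$2\cosh(\eta t)\,y_\nu(t,0)=(\nu-i\eta)^2e^{-i(\nu+i\eta)t}+(\nu+i\eta)^2e^{-i(\nu-i\eta)t}. \tag{4.11}$$

For real $|\nu|>1$, $\chi$ multiplies $v$ by a phase away from the magnons, so there $|y_\nu|\to\nu^2+\eta^2$. The mode $y_{-1}$, for which $\lambda=0$, is proportional to the background coordinate $Z$.

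**The solution.** We claim that

$$y=\frac{y_{-1}}{(1-i\eta)^2}+\int_{\mathrm{Im}\,\nu=3\eta/2}\frac{y_\nu\,d\nu}{(\nu^2+\eta^2)^2\,\sinh\frac{\pi(\nu+1)}{2\eta}}. \tag{4.12}$$

The first term is the small rotation that places the incoming string on the brane. The integral is $O(e^{3\eta t/2})$ as $t\to-\infty$, so there is no incoming radiation.

To check the boundary value, insert (4.11) and shift the variable to $\nu'=\nu\pm i\eta$ in the two terms. The integral contributes to $2\cosh(\eta t)\,y(t,0)$ the amount

$$i\left(\int_{\mathrm{Im}\,\nu'=5\eta/2}-\int_{\mathrm{Im}\,\nu'=\eta/2}\right)\frac{e^{-i\nu't}\,d\nu'}{\nu'^2\cosh\frac{\pi(\nu'+1)}{2\eta}}=-\frac{4i\eta}{(1-i\eta)^2}\,e^{it+\eta t},$$

since the only pole between the contours is $\nu'=-1+i\eta$. The first term of (4.12) contributes

$$e^{it}\left[e^{-\eta t}+\frac{(1+i\eta)^2}{(1-i\eta)^2}\,e^{\eta t}\right].$$

The sum is $2e^{it}\cosh\eta t$, as (4.10) requires.

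**The spectrum.** At late times we lower the contour to just above the real axis. The double pole at $\nu=i\eta$ gives a term that travels with the outgoing magnon. The range $|\nu|>1$ gives outgoing radiation $Y=\int A(\nu)e^{i(kx-\nu t)}d\nu$, with

$$|A(\nu)|=\frac{a}{(\nu^2+\eta^2)\left|\sinh\frac{\pi(\nu+1)}{2\eta}\right|}. \tag{4.13}$$

The energy conserved by the rotating brane is $\Delta-J_Y-J_Z$. A wave of amplitude $A$ carries a flux $2g|k||\nu+1||A|^2$ of this energy. To leading order in $a$, the radiated energy is therefore

$$\mathcal E_{\rm rad}=4\pi g\,a^2\int_{|\nu|>1}\frac{|\nu+1|\sqrt{\nu^2-1}\;d\nu}{(\nu^2+\eta^2)^2\,\sinh^2\frac{\pi(\nu+1)}{2\eta}}. \tag{4.14}$$

The integral converges and is strictly positive. **For every momentum $0<p<\pi$, the magnon radiates when it reflects from the rotating giant.**

## 5 Discussion

The elastic reflection found in [7] belongs to a static hypersphere. That boundary is a Bäcklund transform of a pinned end point, which accounts for its multi-magnon solutions, its critical momentum and the phase (4.2). Apart from the totally geodesic branes, it is the only static boundary that conserves the first higher charge.

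This integrability does not extend to the physical non-maximal giant. The amplitude (4.9) is non-zero at every non-maximal radius, and (4.14) shows the effect on a giant magnon. This establishes at strong coupling the non-integrability suspected in [7] for the $Z=0$ giant and argued for in [6]. It also shows that the $Y=0$ giant is no exception.

The results for rotating branes are perturbative, in the wave amplitude in section 4.3 and in $a$ in section 4.4. That suffices to exclude integrability, but it leaves open the radiation from a large magnon at finite $a$. We have also not shown that the charges generated by (3.4) are in involution. It would be interesting to repeat the calculation of section 4.3 for dual giants, whose large radius limit is the integrable Coulomb branch brane [20], and for branes with world volume flux.
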